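\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
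\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TD}{\mathbb{TD}}
\newcommand{\TDh}{\mathbb{TD}^{\frac12\text{-}\mathrm{geo}}}
\newcommand{\Grb}{\mathrm{Grb}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\TF}{\mathrm{T}\text{-}\mathrm{Fold}}

\title{Non-commutative geometry for T-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the higher-geometric and the operator-algebraic descriptions of
non-geometric T-duals are related. Bundles of non-commutative tori, up to equivariant
Morita equivalence, are the same as T-folds with monodromy in $\Or(n,n,\Z)$ together with
an isometry between their left-moving and right-moving vector bundles. The crossed product
reverses the sign of this isometry. In particular, a T-fold is described by such a bundle
if and only if these two vector bundles are isomorphic, and we show that this can fail.
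The proof extends Takai duality to an action of $\Or(n,n,\R)$ on C*-dynamical systems.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Topological T-duality relates principal $\T^n$-bundles $E\to X$ that carry a gerbe
$\mathcal G$; such a pair is called a T-background. By a theorem of Bunke--Rumpf--Schick
\cite{BRS}, a dual T-background exists exactly if the class of $\mathcal G$ lies in the step
$F_2$ of the Serre filtration of $\h^3(E,\Z)$. If it only lies in $F_1$, so that
$\mathcal G$ is merely trivial on every fibre, two quite different substitutes for the dual
have been proposed.

Mathai--Rosenberg \cite{MR1,MR2} let $\R^n$ act on the continuous-trace algebra of
$(E,\mathcal G)$ and declare the crossed product to be the dual. It is a bundle of
non-commutative tori. Nikolaus--Waldorf \cite{NW} use commutative, but higher, geometry.
They represent T-duality correspondences by a Lie 2-group $\TD$, and they glue local
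correspondences along the subgroup $\so(n,\Z)\subseteq\Or(n,n,\Z)$. The resulting
\emph{half-geometric} correspondences are meant as the first cases of Hull's T-folds
\cite{Hull}, for which gluing along all of $\Or(n,n,\Z)$ is allowed.

It is natural to ask whether T-folds and non-commutative spaces are the same thing. For
geometric duals the two approaches agree \cite{Schneider}. Beyond this case, crossed products
have been proposed as models for T-folds and computed in families of examples
\cite{BP,AS}. The symmetries of $\TD$ and higher bundles with general monodromy were studied
in \cite{Waldorf,KS}, and the comparison with \cite{MR1} is part of the first open question
listed in \cite{KS}. On the operator-algebraic side, it was left open in \cite{MR3} whether
$\Or(n,n,\Z)$ acts at all once non-commutative duals occur. In this article we answer these
questions. We compare the following two kinds of objects.
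\begin{itemize}
\item A \emph{non-commutative T-background} is a C*-algebra over $X$ with an action of a
Euclidean vector bundle $\ft$ of rank $n$. Locally it has to be equivariantly Morita
equivalent to a continuous family of non-commutative $n$-tori, on which $\ft$ acts by the
gauge action up to a cocycle (Definition~\ref{def:nc}). This class contains the
$F_1$ T-backgrounds and their Mathai--Rosenberg duals.
\item A \emph{T-fold} is a principal bundle for a certain extension $N$ of $\Or(n,n,\Z)$ by
$\T^{2n}$, with a generalized metric and with a trivialization of the 2-gerbe belonging to a
class $\omega_n\in\h^4(BN,\Z)$ (Definition~\ref{def:tfold}). The generalized metric splits
the flat bundle with fibre $\R^{n,n}$ into a positive part $V_+$ and a negative part $V_-$,
the bundles of left-movers and right-movers. For trivial monodromy one recovers T-duality
correspondences, and for monodromy in $\so(n,\Z)$ the half-geometric ones.
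\end{itemize}
Our main result (Theorem~\ref{th:main}) constructs the class $\omega_n$ together with an
equivalence of 2-stacks
\[
\{\text{non-commutative T-backgrounds}\}\;\cong\;
\{\text{T-folds with an isometry }u:V_+\to V_-\}.
\]
Thus a T-fold is what remains of a non-commutative T-background when $u$ is forgotten. This
has three consequences.
\begin{itemize}
\item The crossed product replaces $u$ by $-u$, up to a twist that vanishes for principal
bundles. The left leg of a half-geometric correspondence and its Mathai--Rosenberg dual are
two realizations of one T-fold. In this sense the dual is the missing right leg.
\item A T-fold has a non-commutative realization if and only if $V_+\cong V_-$
(Corollary~\ref{co:criterion}). Over the circle this holds for every monodromy of
determinant one.
\item Higher geometry is strictly more general. Some T-folds have no realization even on a
finite cover (Proposition~\ref{prop:borel}). For others, not even the local system of
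K-groups can come from stably finite algebras (Example~\ref{ex:lens}).
\end{itemize}

The proof uses two tools. The first is a Morita invariant of C*-dynamical systems, the group
of \emph{charged unitaries}, which recovers the lattice of momenta and windings from the
algebra. The second is a calculus of \emph{kernels}. It extends Takai duality to an action of
the real group $\Or(n,n,\R)$ on the Morita classes of all separable nuclear C*-algebras with
$\R^n$-action (Theorem~\ref{th:action}). Kernels change the isometry $u$. The obstruction
to doing this coherently is a class in $\h^5(B\Or(n)\times B\Or(n),\Z)$, and we show that it
vanishes.

Several ingredients have predecessors. Over a point, the relation between $\Or(n,n,\Z)$ and
Morita equivalence of non-commutative tori is due to Rieffel--Schwarz, Schwarz and Li
\cite{RS,Schwarz,Li}, and Tang--Weinstein \cite{TW} attach a Morita class to every real
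Lagrangian subspace. Principal non-commutative torus bundles were classified in
\cite{ENOO}. Charged unitaries are a variant of the characteristic invariant of a group
action \cite{Jones}. Kernels are a continuous counterpart of the description of the
Brauer--Picard group of a finite abelian group $G$ as $\Or(G\oplus\hat G)$ \cite{ENO}, and we
present them by a skew-symmetric version of H\"ormander's phase functions \cite{Hormander}.

Two limitations should be mentioned. The class $\omega_n$ is obtained by descent and not by
an explicit cocycle; see Remark~\ref{re:freedom} for the choices involved. Backgrounds whose
gerbe is non-trivial on the fibres are not treated.

The text is arranged as follows. Section~\ref{sec:charges} introduces charges, and
Section~\ref{sec:kernels} kernels. In Section~\ref{sec:tfolds} we classify non-commutative
T-backgrounds, prove the main result, and give examples. The two appendices state the facts
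about crossed products and stacks that we use.

\section{Charges of C*-dynamical systems}\label{sec:charges}

We attach to every C*-dynamical system a group of charged unitaries, and we follow this group
through the basic operations of T-duality.

\subsection{C*-dynamical systems as 2-stacks}

Our stacks live on the site of second countable manifolds and continuous maps. All bundles
and sections are continuous, and tensor products of algebras are taken over $C_0(X)$. We
write $e(s):=\exp(2\pi\mathrm i s)$, and $\K$ for the compact operators.

\begin{definition}
Let $\fs$ be a real vector bundle over $X$, regarded as a bundle of groups.
\begin{enumerate}[(a)]
\item An \emph{$\fs$-algebra} is a separable nuclear $C_0(X)$-algebra $A$ with a continuous
fibrewise action $\alpha$ of $\fs$.
\item An \emph{equivalence} is a $C_0(X)$-linear imprimitivity bimodule with a compatible
action $\gamma$ of $\fs$. We write $A\sim B$ if one exists.
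\item A \emph{2-morphism} is an equivariant isomorphism of imprimitivity bimodules.
\end{enumerate}
\end{definition}

These objects can be pulled back. They can also be glued: descent data for a countable,
locally finite open cover form a Fell bundle over the \v Cech groupoid \cite{Kumjian}, and its
C*-algebra is the glued object. So $\fs$-algebras form a 2-stack.

By a \emph{gerbe} we mean a $C_0(X)$-algebra that is locally Morita equivalent to $C_0(X)$.
By Dixmier--Douady theory, gerbes form the usual 2-stack $\Grb=B^2\U$. It acts on
$\fs$-algebras by the tensor product.

\begin{example}\label{ex:weyl}
Let $H$ be a vector bundle over $X$, or the trivial bundle with fibre $\Z^n$. Let $\sigma$ be
a real skew-symmetric bilinear form on $H$, and $\tau:H\to\fs^*$ a homomorphism. The
\emph{Weyl algebra} $C^*(H,\sigma,\tau)$ is the fibrewise twisted group C*-algebra whose
canonical unitaries and action satisfy
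\[
u_hu_k=e(\tfrac12\sigma(h,k))\,u_{h+k},\qquad \alpha_t(u_h)=e(\tau(h)t)\,u_h .
\]
Two cases get their own names.
\begin{enumerate}[(a)]
\item If $H=\Z^n$, $\sigma=\theta$, and $\tau$ extends to an isomorphism $\R^n\to\fs^*$, we
obtain a family $A_\theta$ of \emph{non-commutative tori} with their gauge action. For
$\theta=0$ and $\tau=\mathrm{id}$ this is $A_0:=C_0(X\times\T^n)$, with $\R^n$ acting by
translation.
\item Let $\beta$ be a skew-symmetric form on $\fs$, and write $\beta x:=\beta(x,-)$. We
denote by $\K_\beta$ the Weyl algebra of
\[
H=\fs\oplus\fs^*,\qquad \sigma((s,\eta),(s',\eta'))=\eta s'-\eta's+\beta(s,s'),\qquad
\tau(s,\eta)=\eta .
\]
Since $\sigma$ is non-degenerate, the algebra is locally $C_0(X,\K)$ by \ref{A:svn}. The
unitaries $\rho_x:=u_{(-x,\beta x)}$ satisfy
\begin{equation}\label{eq:rho}
\mathrm{Ad}\,\rho_x=\alpha_x,\qquad \alpha_t(\rho_x)=e(\beta(x,t))\rho_x,\qquad
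\rho_x\rho_y=e(\tfrac12\beta(y,x))\rho_{x+y}.
\end{equation}
Tensoring with $\K_\beta$ thus twists an action by a 2-cocycle.
\end{enumerate}
\end{example}

\subsection{The group of charged unitaries}

We put $V(\fs):=\fs\oplus\fs^*$ and write its elements as $p=(x_p,\xi_p)$. It carries the
quadratic form $Q(x,\xi):=\xi x$, with bilinear form
$\langle p,q\rangle=\xi_px_q+\xi_qx_p$.

\begin{definition}
Let $A$ be an $\fs$-algebra and $p=(x,\xi)$ a section of $V(\fs)$. A \emph{unitary of charge
$p$} is a unitary multiplier $W$ of $A$ with
\[
\mathrm{Ad}\,W=\alpha_x\qquad\text{and}\qquad \alpha_t(W)=e(\xi t)W\quad\text{for all }t .
\]
The pairs $(p,W)$, for all pullbacks of $A$, form a sheaf $\cL(A)$. We make it a sheaf of
groups by adding charges and setting $W_p*W_q:=e(-\tfrac12\xi_qx_p)\,W_pW_q$.
\end{definition}

From $W_pW_qW_p^*=\alpha_{x_p}(W_q)=e(\xi_qx_p)W_q$ we get
\begin{equation}\label{eq:comm}
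W_p*W_q=e(\tfrac12\langle p,q\rangle)\,W_q*W_p .
\end{equation}
The product $*$ is chosen so that this formula does not involve the splitting of $V(\fs)$.

For a section $v=(x,\xi)$ of $V(\fs)$ we define a self-equivalence $\cE_v$ of $A$. It is $A$
as a left module, with right action $b\cdot a:=b\,\alpha_x(a)$ and with
$\gamma_t:=e(\xi t)\alpha_t$.

\begin{lemma}\label{lem:morita}
\leavevmode
\begin{enumerate}[(a)]
\item An equivalence $\cE$ between $A$ and $B$ induces a charge-preserving isomorphism
$\cL(A)\to\cL(B)$, $W\mapsto W'$, determined by $\gamma_{x_p}(b)=WbW'^*$ for all $b\in\cE$.
\item The automorphism induced by $\cE_v$ is $W_p\mapsto e(-\langle v,p\rangle)W_p$.
\item The isomorphisms from $\cE_v$ to the identity equivalence are the maps $b\mapsto bW$
with $W$ of charge $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bijection $b\mapsto W^*\gamma_{x_p}(b)$ of $\cE$ is $A$-linear and preserves the
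$A$-valued inner product. So it is right multiplication by $W'^*$, for a unique unitary
multiplier $W'$ of $B$. The compatibility of $\gamma_{x_p}$ with the right action gives
$\mathrm{Ad}\,W'=\alpha_{x_p}$. Applying $\gamma_t$ to the defining equation gives
$\alpha_t(W')=e(\xi_pt)W'$. The construction is multiplicative, and it is symmetric in $A$
and $B$. This proves (a). Parts (b) and (c) follow by inserting the definition of $\cE_v$.
\end{proof}

The equation in (a) says that $\mathrm{diag}(W,W')$ is a unitary of charge $p$ for the linking
algebra of $\cE$. Hence every construction on charged unitaries that commutes with forming
linking algebras is natural with respect to equivalences. This applies to all constructions
below.

A \emph{Lagrangian bundle} $\Lambda\subseteq V(\fs)$ is either a subbundle of maximal
isotropic subspaces or a bundle of even unimodular lattices. In both cases every character of
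$\Lambda$ is locally of the form $e(\langle v,-\rangle)$.

\begin{definition}
Let $\Lambda$ be a Lagrangian bundle. An $\fs$-algebra $A$ is \emph{rigid with charges
$\Lambda$} if the following holds after every pullback.
\begin{enumerate}[(R1)]
\item A section of $V(\fs)$ is locally the charge of a unitary if and only if it lies in
$\Lambda$.
\item The unitaries of charge zero are the $\U$-valued functions on the base.
\item A self-equivalence that induces the identity of $\cL(A)$ is locally isomorphic to the
identity equivalence.
\end{enumerate}
\end{definition}

In this case $\cL(A)$ is a bundle of central extensions of $\Lambda$ by $\U$, with commutator
\eqref{eq:comm}. If $\cL$ is any such bundle, a \emph{marking} of $A$ by $\cL$ is an
isomorphism $\cL\cong\cL(A)$ of central extensions.

\begin{example}\label{ex:rigid}
\leavevmode
\begin{enumerate}[(a)]
\item The algebra $C_0(X)$ with the trivial action is rigid with charges $\fs$. Conditions
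(R1) and (R2) are clear. A self-equivalence is a line bundle on which $\fs$ acts by a
character, and it fixes $\cL$ only if this character is trivial.
\item The algebra $A_0=C_0(X\times\T^n)$ is rigid with charges $\Gamma_n:=\Z^n\oplus\Z^n$.
The unitaries of charge $(w,m)$ are the functions $y\mapsto e(my+s)$, with $s:X\to\R/\Z$. A
self-equivalence consists of an equivariant homeomorphism of $X\times\T^n$ over $X$ and an
$\R^n$-equivariant line bundle. If it fixes the unitaries of charge $(0,m)$, the
homeomorphism is the identity. If it also fixes those of charge $(w,0)$, then $\Z^n$ acts
trivially on the line bundle, which therefore comes from $X$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:torsor}
Let $A$ be rigid and marked by $\cL$. Then $G\mapsto A\otimes G$ is an equivalence from
$\Grb$ to the 2-stack of $\cL$-marked algebras that are locally equivalent to $A$, with
marking-preserving equivalences.
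\end{lemma}

\begin{proof}
A local equivalence between two such algebras preserves the markings up to a character of
$\Lambda$. By Lemma~\ref{lem:morita}(b), we can remove this character locally by composing
with some $\cE_v$. So the 2-functor is locally surjective on objects. It is locally
surjective on 1-morphisms by (R3). It is bijective on 2-morphisms by (R2) and
Lemma~\ref{lem:morita}(c).
\end{proof}

\subsection{Elementary dualities}\label{sec:elementary}

\begin{definition}
Let $g:V(\fs)\to V(\fs')$ be an isomorphism that preserves $Q$. A \emph{transformation
covering $g$} is a 2-functor $F$ from $\fs$-algebras to $\fs'$-algebras, compatible with
pullbacks and with the action of $\Grb$, together with natural $\U$-equivariant maps
$\cL(A)\to\cL(FA)$ that act on charges by $g$. It is a \emph{duality} if locally the
2-functor $F$ has an inverse which is a transformation covering $g^{-1}$.
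\end{definition}

\begin{lemma}\label{lem:duality}
Let $F$ be a duality covering $g$, and let $A$ be rigid with charges $\Lambda$. Then $FA$ is
rigid with charges $g\Lambda$, and $\cL(A)\to\cL(FA)$ is bijective.
\end{lemma}

\begin{proof}
All sections of $g\Lambda$ occur locally as charges of $FA$. Applying the inverse of $F$ and
Lemma~\ref{lem:morita}(a), we see that no others do. The unitaries of charge zero are the
automorphisms of the identity equivalence, and $F$ is bijective on 2-morphisms. This gives
(R1) and (R2). Now $\cL(A)\to\cL(FA)$ is a morphism of principal $\U$-bundles covering
$\Lambda\cong g\Lambda$, so it is bijective. Every self-equivalence of $FA$ comes locally
from one of $A$, and (R3) follows by naturality.
\end{proof}

There are three \emph{elementary dualities}.
\begin{enumerate}[(D1)]
\item \emph{Linear maps.} An isomorphism $a:\fs\to\fs'$ transports the action. It covers
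$(x,\xi)\mapsto(ax,\xi a^{-1})$.
\item \emph{Shears.} We send $A$ to $A\otimes\K_\beta$ and $W$ to $W\otimes\rho_x$. By
\eqref{eq:rho} this covers $(x,\xi)\mapsto(x,\xi+\beta x)$. The action on
$\K_\beta\otimes\K_{-\beta}$ is implemented by a representation. So by \ref{A:inner} the
shear by $-\beta$ is a local inverse.
\item \emph{Flips.} For $\fs=\fs_1\oplus\fs_2$ we send $A$ to $A\rtimes\fs_2$. It is an
$(\fs_1\oplus\fs_2^*)$-algebra, where $\eta\in\fs_2^*$ multiplies the canonical unitary
$\lambda_t$ by $e(-\eta t)$. If $W$ has charge $(x_1,x_2;\xi_1,\xi_2)$, then
$W\lambda_{-x_2}$ implements $\alpha_{x_1}$ on $A$ and conjugates $\lambda_t$ to
$e(-\xi_2t)\lambda_t$. So it has charge $(x_1,\xi_2;\xi_1,x_2)$. By Takai duality
\ref{A:takai}, the flip along $\fs_2^*$ is an inverse.
\end{enumerate}

\begin{lemma}\label{lem:linalg}
Locally, every Lagrangian subbundle $\Lambda\subseteq V(\fs)$ is mapped by a flip, followed
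by a shear, to the first summand of $V$.
\end{lemma}

\begin{proof}
At a given point, let $\fs_1$ be the projection of $\Lambda$ to $\fs$, and let $\fs_2$ be a
complement. Then $\Lambda\cap\fs^*=\fs_2^*$, so an element of $\Lambda$ with $x_1=0$ and
$\xi_2=0$ vanishes. We extend the splitting to a neighbourhood. After the flip along $\fs_2$,
the bundle $\Lambda$ is transversal to the second summand near the point. It is therefore the
graph of a skew-symmetric form $\beta$, and we shear by $-\beta$.
\end{proof}

\section{Kernels for the T-duality group}\label{sec:kernels}

We show that a composite of elementary dualities depends, locally, only on the isometry that
it covers.

\subsection{Algebras that represent Lagrangian subspaces}

Let $(H,\sigma,\tau)$ be as in Example~\ref{ex:weyl}, with $H$ a vector bundle, and put
\[
S:=\{(h,x)\in H\oplus\fs\;:\;\sigma(h,k)=\tau(k)x\text{ for all }k\in H\}.
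\]
For $(h,x)\in S$ the unitary $u_h$ has charge $(x,\tau h)$. We call the triple
\emph{non-degenerate} if the map $S\to V(\fs)$, $(h,x)\mapsto(x,\tau h)$, is injective.
Equivalently, $(\sigma,\tau):H\to H^*\oplus\fs^*$ is injective. Then $S$ is the kernel of a
surjection $H\oplus\fs\to H^*$, so it has the same rank as $\fs$. Since
$\tau(h)x=\sigma(h,h)=0$, its image $\Lambda$ is a Lagrangian subbundle. We say that the
triple \emph{generates} $\Lambda$.

\begin{proposition}\label{prop:linear}
Every Lagrangian subbundle $\Lambda\subseteq V(\fs)$ is locally generated by a non-degenerate
triple. The Weyl algebra of such a triple is rigid with charges $\Lambda$, and any two of
these algebras are locally equivalent.
\end{proposition}

\begin{proof}
We first check that the elementary dualities preserve non-degenerate triples and transform
$\Lambda$ as they transform charges. This is clear for (D1). For (D2) we add the triple of
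$\K_\beta$. The new space $S$ consists of the elements $(h,(-x,\beta x),x)$ with $(h,x)$ in
the old one, and the claim follows.

For (D3), write $\tau=(\tau_1,\tau_2)$. The crossed product is the Weyl algebra of
$H\oplus\fs_2$, with
\begin{equation}\label{eq:crossed}
\tilde\sigma((h,r),(h',r'))=\sigma(h,h')+\tau_2(h')r-\tau_2(h)r',\qquad
\tilde\tau(h,r)=(\tau_1h,-r).
\end{equation}
An element $((h,r),(x_1,\eta))$ lies in the new space $S$ if and only if $(h,(x_1,-r))$ lies
in the old one and $\eta=\tau_2h$. This is the claim for (D3).

By Lemmas~\ref{lem:duality} and \ref{lem:linalg} we may now assume $\Lambda=\fs$. This
Lagrangian is generated by $H=0$, whose algebra is rigid by Example~\ref{ex:rigid}(a). Let
$(H,\sigma,\tau)$ be any triple that generates it. If $\sigma(h,-)=0$, then
$(0,\tau h)\in\Lambda$, so $\tau h=0$ and hence $h=0$. Thus $\sigma$ is symplectic, and the
algebra is locally $C_0(X,\K)$. For each $x$ there is a unique $h(x)$ with $(h(x),x)\in S$,
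and $\sigma(h(x),h(y))=\tau(h(y))x=0$. So $x\mapsto u_{h(x)}$ is a representation that
implements the action. By \ref{A:inner}, the algebra is locally equivalent to $C_0(X)$ with
the trivial action.
\end{proof}

A \emph{$\Lambda$-algebra} is an algebra that is locally equivalent to those of
Proposition~\ref{prop:linear}, together with a marking by the trivial extension. Such a
marking is a homomorphic section $\pi:\Lambda\to\cL(A)$. The Weyl algebra of a non-degenerate
triple has the canonical marking $\pi(x,\tau h):=u_h$. Indeed,
$\sigma(h,k)=\tau(k)x$ gives $u_h*u_k=u_{h+k}$.

\subsection{Kernels and their composition}

Let $\ft$ and $\ft'$ be vector bundles of rank $n$, and let $g:V(\ft)\to V(\ft')$ be an
isomorphism that preserves $Q$. Then
\[
\Lambda_g:=\{(x',x;\xi',-\xi)\;:\;(x',\xi')=g(x,\xi)\}\subseteq V(\ft'\oplus\ft)
\]
is a Lagrangian subbundle. We parameterize it by $(x,\xi)\in V(\ft)$.

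\begin{definition}
A \emph{kernel} for $g$ is a $\Lambda_g$-algebra $K$. For a $\ft$-algebra $A$ we put
\[
K\circ A:=(K\otimes A)\rtimes\ft ,
\]
using the diagonal action of $\ft$. The action of $\ft'$ on $K$ makes this a $\ft'$-algebra.
\end{definition}

Let $W$ be a unitary of $A$ of charge $p=(x,\xi)$, and let $gp=(x',\xi')$. Then
$\pi(p)\otimes W$ is invariant under the diagonal action, so it commutes with all
$\lambda_t$. It follows that
\begin{equation}\label{eq:transport}
(\pi(p)\otimes W)\,\lambda_{-x}
\end{equation}
is a unitary of $K\circ A$ of charge $gp$. This assignment respects the product $*$. The
reason is that the exponents in the definition of $*$ for $K$ and for $A$ add up to
$-\tfrac12(\xi'_qx'_p-\xi_qx_p)-\tfrac12\xi_qx_p=-\tfrac12\xi_q'x_p'$.

The same formulas apply if $A$ carries an additional commuting action. In particular they
define the composite of two kernels, with a marking.

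\begin{proposition}\label{prop:kernels}
\leavevmode
\begin{enumerate}[(a)]
\item Kernels for $g$ exist locally, and they form a $\Grb$-torsor.
\item If $K'$ and $K$ are kernels for $g'$ and $g$, then $K'\circ K$ is a kernel for $g'g$.
\item The 2-functor $K\circ-$ is a duality covering $g$. For rigid $A$,
\eqref{eq:transport} is an isomorphism $\cL(A)\cong\cL(K\circ A)$ of central extensions.
\item Every elementary duality is, as a 2-functor, equivalent to composition with a kernel
for the isometry that it covers.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Proposition~\ref{prop:linear} together with Lemma~\ref{lem:torsor}.

Part (b) is local, so let $K'$ and $K$ be Weyl algebras of non-degenerate triples on $H'$ and
$H$. Then $K'\circ K$ is the Weyl algebra of $H'\oplus H\oplus\ft'$, with the form
\eqref{eq:crossed}. By the computation that follows \eqref{eq:crossed}, its space $S$
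consists of the pairs in $\Lambda_{g'}\times\Lambda_g$ whose components in $V(\ft')$ match.
Since both Lagrangians are graphs of isomorphisms, $S$ maps isomorphically onto
$\Lambda_{g'g}$.

Next we consider the Weyl algebra $I$ of $H=\ft^*$, with $\sigma=0$ and
$\tau(\xi)=(\xi,-\xi)$. It is a kernel for the identity. It equals $C_0(\ft)$, with $(t',t)$
acting by translation by $t'-t$. By \ref{A:takai} we have a natural equivalence
$I\circ A\sim A$. Locally there is a kernel $K'$ for $g^{-1}$, and by (a) and (b) both
$K'\circ K$ and $K\circ K'$ are locally equivalent to $I$. Since
\[
K'\circ(K\circ A)=(K'\otimes K\otimes A)\rtimes(\ft'\oplus\ft)=(K'\circ K)\circ A ,
\]
the 2-functor $K\circ-$ is a duality. Lemma~\ref{lem:duality} completes the proof of (c).

Finally, let $F$ be an elementary duality. Then $FA\sim F(I\circ A)=(FI)\circ A$, where $F$ is
applied to the first of the two actions on $I$. The proof of Proposition~\ref{prop:linear}
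shows that $FI$, with its canonical marking, is a kernel for the isometry covered by $F$.
\end{proof}

\begin{theorem}\label{th:action}
The group $\Or(n,n,\R)$ acts on the set of equivalence classes of $\R^n$-algebras over $X$,
in such a way that linear maps, shears and flips act by the elementary dualities. If
$\det g=(-1)^\epsilon$, then $K_*(gA)\cong K_{*+\epsilon}(A)$.
\end{theorem}

\begin{proof}
We choose a kernel $K_g$ over a point, pull it back to $X$, and set $gA:=K_g\circ A$. Over a
point any two kernels for $g$ are equivalent, so the first claim follows from
Proposition~\ref{prop:kernels}.

The stabilizer of the first summand $\R^n$ is generated by linear maps and by the conjugates
of shears under the total flip. So Lemma~\ref{lem:linalg}, applied to $g\R^n$, shows that $g$
is a product of linear maps, shears and flips. The first two have determinant one and
preserve K-theory. A flip along $k$ directions has determinant $(-1)^k$, and it shifts the
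degree by $k$ by the Connes--Thom isomorphism \cite{Connes}.
\end{proof}

\section{T-folds and non-commutative T-backgrounds}\label{sec:tfolds}

We now restrict to algebras whose charges form a lattice.

\subsection{Non-commutative T-backgrounds}

\begin{definition}\label{def:nc}
A \emph{non-commutative T-background} over $X$ is a Euclidean vector bundle $\ft$ of rank $n$
together with a $\ft$-algebra that is locally equivalent to $A_\theta\otimes\K_\beta$, for
continuous $\theta$, $\tau$ and $\beta$ as in Example~\ref{ex:weyl}. With isometries and
equivalences as morphisms, these form a 2-stack $\NC$.
\end{definition}

The metric on $\ft$ is a contractible choice and plays no role in this subsection.

\begin{example}\label{ex:MR}
Consider the stable continuous-trace algebra of a T-background, with an action of $\R^n$ that
lifts the torus action, as in \cite{MR1,MR2}. Locally it is induced from an action of $\Z^n$
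on $C_0(X,\K)$. The generators are locally implemented by unitaries with scalar commutators.
After a suitable shear these unitaries commute, and by \ref{A:inner} the sheared algebra is
locally equivalent to $A_0$. So the algebra is a non-commutative T-background with
$\theta=0$.
\end{example}

\begin{theorem}\label{th:class}
\leavevmode
\begin{enumerate}[(a)]
\item Every non-commutative T-background is rigid, and its charges form a bundle of even
unimodular lattices $\Gamma\subseteq V(\ft)$.
\item If $A$ is a non-commutative T-background and $K$ is a kernel, then $K\circ A$ is a
non-commutative T-background.
\item Every bundle of even unimodular lattices in $V(\ft)$ occurs locally, and two
non-commutative T-backgrounds with the same charges are locally equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an algebra \emph{standard} if it is locally equivalent to $K\circ A_0$ for a kernel $K$.
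We first prove the three statements for standard algebras. Parts (a) and (b) follow from
Example~\ref{ex:rigid}(b) and Proposition~\ref{prop:kernels}. So does the first half of (c),
because every even unimodular lattice of signature $(n,n)$ is isometric to $\Gamma_n$.

Suppose that $K_1\circ A_0$ and $K_2\circ A_0$ have the same charges. After composing with a
local inverse of $K_1$, we have to show that $K\circ A_0$ is locally equivalent to $A_0$
whenever the isometry $g$ of $K$ preserves $\Gamma_n$. Such a $g$ is locally constant, with
values in $\Or(n,n,\Z)$. This group is generated by $\mathrm{GL}(n,\Z)$, by the integral
shears, and by the flips along coordinate axes \cite[Section 2]{GPR}. By
Proposition~\ref{prop:kernels} it suffices to check that the corresponding elementary
dualities fix $A_0$ up to equivalence.
\begin{itemize}
\item For $\mathrm{GL}(n,\Z)$ this is clear.
\item The algebra $A_0\otimes\K_\beta$ is induced from the $\Z^n$-algebra $\K_\beta$. For
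integral $\beta$ the unitaries $\rho_w$, $w\in\Z^n$, commute by \eqref{eq:rho}. So the
$\Z^n$-action is implemented by a representation, and $A_0\otimes\K_\beta\sim A_0$ by
\ref{A:inner}.
\item By \ref{A:green} we have $C(\T)\rtimes\R\sim C^*(\Z)\cong C(\T)$, compatibly with the
dual action.
\end{itemize}
This proves (c) for standard algebras.

It remains to show that the standard algebras are exactly those of Definition~\ref{def:nc}.
By \ref{A:green} we have $(A_0\otimes\K_\theta)\rtimes\R^n\sim\K_\theta\rtimes\Z^n$. In the
latter algebra the unitaries $\lambda_w\rho_w^*$ commute with $\K_\theta$, and their
commutators are $e(\theta(w,w'))$. So it is isomorphic to $\K\otimes A_\theta$, and the dual
action is the gauge action. Thus $A_\theta\otimes\K_\beta$ is standard. In the coordinates
in which $\tau=\mathrm{id}$, its charges are
\begin{equation}\label{eq:lattice}
\{(x,m+\beta x)\;:\;x=w+\theta m,\ \ w,m\in\Z^n\}.
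\end{equation}

Conversely, let $\Gamma$ be the charges of a standard algebra, and choose locally an isometry
$\Gamma\cong\Gamma_n$. The first part of the proof of Lemma~\ref{lem:linalg}, with $\fs_2$
spanned by basis vectors, shows that every Lagrangian subspace is transversal to one of the
$2^n$ coordinate Lagrangians. So near a given point there is a splitting $\Gamma=M\oplus M'$
into isotropic sublattices such that $M\otimes\R$ is transversal to $\ft^*$. Then
$M\otimes\R$ is the graph of a skew-symmetric form $\beta$. After shearing by $-\beta$ we have
$M\subseteq\ft$. In the coordinates given by a basis of $M$, the lattice $M'$ is then
$\{(\theta m,m)\}$ with $\theta$ skew-symmetric. So $\Gamma$ is of the form
\eqref{eq:lattice}, and by (c) the algebra is locally equivalent to
$A_\theta\otimes\K_\beta$.
\end{proof}

Over a point, this recovers the Morita equivalences of \cite{RS,Li}. The connection with
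higher geometry comes from the following observation. Recall from \cite{NW} that $\TD$ is the
crossed module $\Z^{2n}\times\R/\Z\to\R^{2n}$ in which $(a,\hat a)$ acts by
$(m,\hat m,s)\mapsto(m,\hat m,s-\hat am)$. It is the central extension of $\T^{2n}$ by $B\U$
that is classified by the Poincar\'e class $\sum_i c_i\cup\hat c_i\in\h^4(B\T^{2n},\Z)$.

\begin{proposition}\label{prop:TD}
The self-equivalences of the $\R^n$-algebra $A_0$ form the 2-group $\TD$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:morita}(b) and (R3), every self-equivalence is locally isomorphic to some
$\cE_v$. The maps $b\otimes b'\mapsto b\,\alpha_x(b')$ are strictly associative isomorphisms
$\cE_v\otimes\cE_{v'}\cong\cE_{v+v'}$. By Lemma~\ref{lem:morita}(c), the 2-morphisms are
given by charged unitaries $W$. Tensoring with $\cE_v$ from the right does not change $W$,
and tensoring from the left replaces $W$ by $\alpha_x(W)$. So the 2-group is the crossed
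module of charged unitaries over $V(\R^n)$, with their ordinary product and this action. For
$W(y)=e(my+s)$ of charge $(w,m)$, the action adds $mx$ to $s$. The substitution $a=\xi$,
$\hat a=-x$, $\hat m=-w$ turns this into $\TD$.
\end{proof}

\subsection{T-folds and real polarizations}

Let $\hat\Gamma_n$ be the central extension of $\Gamma_n$ by $\U$ with commutator
$(-1)^{\langle p,q\rangle}$. Let $N$ be the group of its automorphisms that fix $\U$ and
preserve $Q$. This group is familiar from lattice vertex algebras \cite{FLM}. It is an
extension
\[
1\to\T^{2n}\to N\to\Or(n,n,\Z)\to1 .
\]
Using a $\{\pm1\}$-valued cocycle for $\hat\Gamma_n$, one sees that it is induced from an
extension by $(\Z/2)^{2n}$.

\begin{definition}
A \emph{Narain bundle} over $X$ consists of
\begin{enumerate}[(a)]
\item a quadratic vector bundle $(V,Q)$ with an orthogonal splitting $V=V_+\oplus V_-$ into a
positive and a negative definite subbundle of rank $n$,
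\item a bundle of even unimodular lattices $\Gamma\subseteq V$, and
\item a bundle $\cL$ of central extensions of $\Gamma$ by $\U$ with commutator
$(-1)^{\langle p,q\rangle}$.
\end{enumerate}
A \emph{real polarization} is a vector bundle isomorphism $u:V_+\to V_-$ with $Q\circ u=-Q$.
\end{definition}

The splitting in (a) is the generalized metric, and $\Gamma$ defines the \emph{monodromy}.
Narain bundles form the quotient stack $\cM=[\mathcal D/N]$, where
$\mathcal D=\Or(n,n,\R)/(\Or(n)\times\Or(n))$. The space $\mathcal D$ is contractible and the
action is proper. By \ref{B:proper}, the $\Grb$-torsors over $\cM$, i.e.\ the 2-gerbes, are
therefore classified by $\h^4(BN,\Z)$.

\begin{definition}\label{def:tfold}
A \emph{T-fold class} is a class $\omega\in\h^4(BN,\Z)$ that restricts to the Poincar\'e
class on $B\T^{2n}$. A \emph{T-fold} for $\omega$ is a Narain bundle with a trivialization of
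the pullback of the corresponding 2-gerbe. The 2-stack $\TF$ of T-folds is thus the
$\Grb$-torsor over $\cM$ with class $\omega$.
\end{definition}

We have not assumed that T-fold classes exist; this will be part of the theorem.

A Euclidean bundle $\ft$ determines the subbundles $V_\pm:=\{(x,\pm x^\flat)\}$ of $V(\ft)$
and the real polarization $u(x,x^\flat):=(x,-x^\flat)$. Conversely, a real polarization
determines $\ft$ and $\ft^*$ as the graphs of $u$ and $-u$. So by Theorem~\ref{th:class}(a),
every non-commutative T-background $A$ has an underlying Narain bundle
$(V(\ft),\Gamma,\cL(A))$ with a real polarization.

Two objects over $X$ are \emph{concordant} if they are the two ends of an object over
$X\times\R$. For T-folds, passing to concordance classes amounts to forgetting the
generalized metric. We identify $\so(n,\Z)$ with the group of integral shears, and we write
$\TDh$ for the 2-group of half-geometric T-duality correspondences of \cite{NW}.

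\begin{theorem}\label{th:main}
There is a T-fold class $\omega_n$ with the following properties.
\begin{enumerate}[(a)]
\item There is an equivalence of 2-stacks
\[
\{(\mathcal T,u)\;:\;\mathcal T\text{ a T-fold, }u\text{ a real polarization}\}
\;\cong\;\NC,\qquad(\mathcal T,u)\mapsto A_{\mathcal T,u},
\]
which preserves the underlying polarized Narain bundles and the action of $\Grb$.
\item For two real polarizations $u$ and $u'$ there is a kernel $K$ with
$A_{\mathcal T,u'}\sim K\circ A_{\mathcal T,u}$. If the integral Bockstein of $w_2(\ft)$
vanishes, for example if $\ft$ is trivial, then
\[
A_{\mathcal T,-u}\sim A_{\mathcal T,u}\rtimes\ft .
\]
\item For smooth $X$, the concordance classes of T-folds with a reduction of the monodromy to
$\so(n,\Z)$ are in natural bijection with $\h^1(X,\TDh)$. Each class contains a T-fold
$\mathcal T$ with a real polarization $u$ such that $A_{\mathcal T,u}$ is the continuous-trace
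algebra of the left leg, and $A_{\mathcal T,-u}$ is its Mathai--Rosenberg dual.
\end{enumerate}
\end{theorem}

From now on, T-folds are taken with respect to $\omega_n$. A \emph{realization} of
$\mathcal T$ is a non-commutative T-background that maps to $\mathcal T$ under the equivalence
in (a). Since isomorphic Euclidean vector bundles are isometric, we obtain:

\begin{corollary}\label{co:criterion}
A T-fold has a realization by a non-commutative T-background if and only if $V_+\cong V_-$.
\end{corollary}

\subsection{Proof of the main result}

The idea is to let $\NC$ descend along the map that forgets the real polarization. The proof
has four steps.

\paragraph{Step 1: Kernels as descent data.}
Let $\cB$ be the stack of split quadratic bundles $V=V_+\oplus V_-$; it is the classifying
stack of $\Or(n)\times\Or(n)$. Let $\cB_0$ be the stack of Euclidean bundles $\ft$ of rank
$n$. The morphism $\cB_0\to\cB$, $\ft\mapsto V(\ft)$, is locally surjective, and
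$r(V):=V_+$ is a retraction for it. We write $\cB_p$ for its $(p+1)$-fold fibre product. An
object of $\cB_p$ is a chain
\[
V(\ft_0)\xleftarrow{\ g_1\ }V(\ft_1)\leftarrow\dots\xleftarrow{\ g_p\ }V(\ft_p)
\]
of isometries that preserve the splittings $V_+\oplus V_-$. We put
$\cM_p:=\cB_p\times_{\cB}\cM$, so that $\cM_0$ is the stack of Narain bundles with a real
polarization.

By Proposition~\ref{prop:kernels}(a), kernels form a $\Grb$-torsor $\Ker\to\cB_1$. By
Theorem~\ref{th:class} and Lemma~\ref{lem:torsor}, the morphism $\NC\to\cM_0$ is a
$\Grb$-torsor as well. Here we use that all extensions $\cL$ of a given $\Gamma$ are locally
isomorphic. By Proposition~\ref{prop:kernels}(b),(c) and Theorem~\ref{th:class}(b),
composition defines morphisms of torsors
\[
\Ker_{01}\otimes\Ker_{12}\to\Ker_{02}\quad\text{over }\cB_2,\qquad
\Ker_{01}\otimes\NC_1\to\NC_0\quad\text{over }\cM_1 ,
\]
where the indices denote pullbacks.

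These morphisms are coherently associative. Indeed, every bracketing of
$K_1\circ\dots\circ K_p\circ A$ is canonically isomorphic to
\[
(K_1\otimes\dots\otimes K_p\otimes A)\rtimes(\ft_1\oplus\dots\oplus\ft_p),
\]
as a C*-algebra with action and marking. The same holds with any number of gerbes inserted,
and for bimodules in place of algebras. These isomorphisms only regroup and permute tensor
factors, so all diagrams formed from them commute strictly.

By \ref{B:descent}, the torsor $\Ker$ defines a 3-gerbe $\mathcal O$ over $\cB$ with a
trivialization $t_0$ over $\cB_0$. The torsor $\NC$ defines a trivialization $t_{nc}$ of the
pullback of $\mathcal O$ to $\cM$, and we have
\begin{equation}\label{eq:difference}
t_{nc}-t_0\cong\NC\qquad\text{over }\cM_0 .
\end{equation}

\paragraph{Step 2: The 3-gerbe is trivial.}
By \ref{B:proper}, $\mathcal O$ is classified by an element
\[
o\in\h^5(B\Or(n)\times B\Or(n),\Z),
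\]
and by Step 1 its pullback to $\cM$ vanishes.

The group $\hat\Gamma_n$ is generated over $\U$ by lifts $a_i,b_i$ of the standard basis. The
only non-trivial commutation relations are $a_ib_i=-b_ia_i$. Let $s_i$ be the automorphism
that exchanges $a_i$ and $b_i$, and let $c_i$ be the one that inverts both; all other
generators are fixed. These are commuting involutions, and they generate a subgroup
$D\cong(\Z/2)^{2n}$ of $N$. It preserves the standard splitting of $V(\R^n)$. On the $i$-th
coordinates of $V_+$ and $V_-$, the element $s_i$ acts by $(1,-1)$, and $c_i$ acts by
$(-1,-1)$. Hence the inclusion of the diagonal matrices in $\Or(n)\times\Or(n)$ factors as
$BD\to\cM\to\cB$. It follows that $o$ vanishes on $BD$.

The free part of $\h^*(B\Or(n),\Z)$ lies in degrees divisible by four, and all torsion has
order two \cite{Brown}. By the K\"unneth formula, the group containing $o$ is killed by $2$.
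So it injects into mod 2 cohomology. By the splitting principle, the mod 2 cohomology of
$B\Or(n)\times B\Or(n)$ injects into that of $BD$. Thus $o=0$.

\paragraph{Step 3: Descent.}
We choose a trivialization $t$ of $\mathcal O$ over $\cB$. Over $\cB_0$ it differs from $t_0$
by a 2-gerbe. We subtract from $t$ the pullback of this 2-gerbe along $r$, and we may then fix
an isomorphism $t\cong t_0$ over $\cB_0$. Now we define the $\Grb$-torsor
\[
\TF:=t_{nc}-t\qquad\text{over }\cM ,
\]
and we let $\omega_n$ be its class. By \eqref{eq:difference}, its pullback to $\cM_0$ is
$\NC$. This is statement (a).

We restrict to $\ft=\R^n$ and $\Gamma=\Gamma_n$, i.e.\ to the stack $B\T^{2n}$ of the possible
extensions $\cL$. There $\NC$ consists of the algebras that are locally equivalent to $A_0$.
By Proposition~\ref{prop:TD} it is $B\TD\to B\T^{2n}$. So $\omega_n$ restricts to the
Poincar\'e class, with $\T^{2n}$ parameterized as in that proposition. Hence it is a T-fold
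class.

By \ref{B:descent}, the trivialization $t$ amounts to an action of $\Ker$ on the trivial
torsor over $\cB_0$. This distinguishes a kernel $K_g$ for every object $g$ of $\cB_1$. The
descent isomorphism of $\TF$ over $\cM_1$ is composition with $K_g$, which proves the first
half of (b).

For $u'=-u$ we have $\ft'=\ft^*$, and $g$ is the total flip $V(\ft)\to V(\ft^*)$. By
Proposition~\ref{prop:kernels}(d), the crossed product is given by a second kernel for this
$g$, again natural in $\ft$. The two kernels differ by a gerbe over $\cB_0$. Its class lies in
$\h^3(B\Or(n),\Z)$, which is generated by the Bockstein of $w_2$ \cite{Brown}. This completes
the proof of (b).

\paragraph{Step 4: Comparison with half-geometric correspondences.}
Let $N'\subseteq N$ be the preimage of $\so(n,\Z)$. T-folds with a reduction of the monodromy
form the restriction of $\TF$ to $[\mathcal D/N']$. Let $\NC'$ be the 2-stack of
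non-commutative T-backgrounds with $\ft=\R^n$ and $\Gamma\cap\ft^*=\Z^n$. Their lattices are
locally $\{(w,m+\beta w)\}$, with $\beta$ unique up to $\so(n,\Z)$. So $\NC'$ is the pullback
of $\TF$ along
\[
[\so(n,\R)/N']\to[\mathcal D/N'].
\]
Both $\so(n,\R)$ and $\mathcal D$ are contractible. By \ref{B:shape}, the two 2-stacks
therefore have the same concordance classes.

By Theorem~\ref{th:class}(c), the objects of $\NC'$ are locally equivalent to
$A_0\otimes\K_\beta$. They are thus continuous-trace algebras whose spectrum is a principal
$\T^n$-bundle, and whose Dixmier--Douady class is trivial on the fibres. Remembering only the
action on the spectrum defines a morphism $\Phi$ from $\NC'$ to the 2-stack of
$F_1$ T-backgrounds. By \cite{NW}, the latter is represented by
$\mathbb{TB}^{\mathrm{F2}}\ltimes\so(n,\Z)$, where $\mathbb{TB}^{\mathrm{F2}}$ is the crossed
module $C^\infty(\T^n,\U)\times\Z^n\to\R^n$. Passing between smooth and continuous data
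changes neither its homotopy type nor the isomorphism classes. We claim that $\Phi$ is an
equivalence on homotopy types.

Both homotopy types are connected with fundamental group $\so(n,\Z)$. The loop in $\NC'$
belonging to an integral $\beta$ is the family $A_0\otimes\K_{s\beta}$, $s\in[0,1]$. It is
closed up by the equivalence $A_0\otimes\K_\beta\sim A_0$ from the proof of
Theorem~\ref{th:class}. Without the action this family is constant, and the closing
equivalence is a line bundle on $\T^n$. By \eqref{eq:rho}, its factor of automorphy is
$e(\pm\frac12\beta(y,w))$, times a function of $w\in\Z^n$. So its Chern class is $\pm\beta$,
with a universal sign, and $\Phi$ is bijective on fundamental groups.

The universal covers are $\so(n,\R)\times B\TD$ and $B\mathbb{TB}^{\mathrm{F2}}$. In the
notation of Proposition~\ref{prop:TD}, $\Phi$ sends $\cE_{(x,\xi)}$ to the translation by $x$,
and the unitary $e(my+s)$ of charge $(w,m)$ to the pair consisting of this function and $w$.
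The maps $\R^{2n}\to\R^n$ and $\Z^{2n}\times\U\to C^\infty(\T^n,\U)\times\Z^n$ obtained in
this way are homotopy equivalences. So they induce an equivalence of classifying spaces, and
the claim follows.

Concordant T-backgrounds are isomorphic. By the main theorem of \cite{NW}, the left leg is a
bijection from $\h^1(X,\TDh)$ to the isomorphism classes of $F_1$ T-backgrounds. This gives
the bijection in (c), and it identifies $A_{\mathcal T,u}$ with the algebra of the left leg.
Since $\ft$ is trivial, (b) identifies $A_{\mathcal T,-u}$ with the crossed product, which is
by definition the Mathai--Rosenberg dual. \qed

\subsection{Remarks about T-folds}

\subsubsection{Local description and choices}

Real polarizations exist locally. They can even be chosen so that $\ft^*$ is spanned by
lattice vectors, and then the realization is an ordinary T-background. So
Theorem~\ref{th:main} describes every T-fold as a collection of local T-backgrounds that are
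glued by the kernels $K_g$. This is Hull's picture, with the gluing maps made into operations
on C*-algebras.

\begin{remark}\label{re:freedom}
The only choice that affects $\omega_n$ is the trivialization $t$. Changing it adds a
characteristic class of the pair $(V_+,V_-)$ that vanishes whenever $V_+\cong V_-$.

Definition~\ref{def:tfold} itself leaves little room. The central element $-1$ shows that
$\h^2(\Or(n,n,\Z),\Gamma_n)$ is killed by $2$. So by the Serre spectral sequence, twice the
difference of any two T-fold classes is a characteristic class of the monodromy.

The necessity of the condition $V_+\cong V_-$ involves only the monodromy. It therefore
applies to every definition of a T-fold, including that of \cite{KS}.
\end{remark}

\subsubsection{New non-commutative duals}

Over $S^1$, vector bundles of a given rank are classified by $w_1$, and
$w_1(V_+)+w_1(V_-)$ is the determinant of the monodromy. So a T-fold over $S^1$ has a
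realization if and only if its monodromy has determinant one. The monodromy need not be
unipotent, and it need not preserve any Lagrangian sublattice.

The trivial T-fold already has interesting realizations. Its real polarizations are the maps
$X\to\Or(n)$. For the identity map of $\Or(n)$ we obtain one algebra over the compact
Grassmannian of Lagrangians. It extends the family $A_\theta$, $\theta\in\so(n,\R)$, from the
open cell, and it assembles the Morita classes of \cite{TW} into a continuous field.

\subsubsection{T-folds without a realization}

\begin{proposition}\label{prop:borel}
For all sufficiently large $n$ there is a T-fold over a closed oriented 4-manifold with
$p_1(V_+)\neq p_1(V_-)$ in rational cohomology. It has no realization, and neither does its
pullback to any finite cover. Adding trivial circle directions does not change this.
\end{proposition}

\begin{proof}
By Borel's computation of stable cohomology \cite{Borel}, the class $y:=p_1(V_+)-p_1(V_-)$ is
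non-zero in $\h^4(\Or(n,n,\Z),\Q)$ for large $n$. It remains non-zero on $BN$, because $N$
contains an extension of $\Or(n,n,\Z)$ by a finite group.

By \ref{B:shape}, T-folds are classified up to concordance by the homotopy fibre $\mathbf T$
of $\omega_n:BN\to K(\Z,4)$. The kernel of $\h^4(BN,\Q)\to\h^4(\mathbf T,\Q)$ is spanned by
$\omega_n$. On $B\T^{2n}$ the class $y$ vanishes and $\omega_n$ does not. So $y$ is non-zero
on $\mathbf T$. Hence it is non-zero on some closed oriented 4-manifold that maps to
$\mathbf T$. This property persists on finite covers and under adding trivial summands, and
Corollary~\ref{co:criterion} applies.
\end{proof}

One might hope to realize such T-folds by a larger class of algebras than that of
Definition~\ref{def:nc}. The following observation uses neither group actions nor local
models.

\begin{lemma}\label{lem:finite}
Let $A$ be a $C_0(X)$-algebra with stably finite fibres, and suppose that $A\otimes\K$ has
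local sections near every point that are fibrewise full projections. Suppose that the groups
$K_0(A_z)$, $z\in X$, form a local system $\mathcal K$ of finite rank in which these
projections define flat sections. Then $\mathcal K\otimes\R$ has a nowhere vanishing
continuous section.
\end{lemma}

\begin{proof}
We choose such projections $p_i$ on an open cover, and a subordinate partition of unity
$\psi_i$. Consider the section $\sum_i\psi_i[p_i]$. The ordered group $K_0(A_z)$ has a state,
and every full projection is an order unit \cite[Section 6]{Blackadar}. So the state is
positive on the value of the section at $z$.
\end{proof}

\begin{example}\label{ex:lens}
We identify $\Gamma_2$ with the integral $2\times2$ matrices, and $Q$ with the determinant.
The group $\mathrm{SL}(2,\Z)\times\mathrm{SL}(2,\Z)$ acts by left and right multiplication.
Its two defining representations are the half-spin representations. They describe how the
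groups $K^0(\T^2)$ and $K^1(\T^2)$ of D-brane charges transform \cite{BR}.

Let $\gamma\in\mathrm{SL}(2,\Z)$ have order three. We take the lens space $X=S^3/(\Z/3)$, with
monodromy $(\gamma,\gamma)$. This lifts to $N$, since the extension class of $N$ has order at
most two. As $\h^4(X,\Z)=0$, there is a T-fold with this monodromy. It is a bundle version of
an asymmetric orbifold \cite{NSV}.

Conjugation by $\gamma$ fixes the positive plane $\R[\gamma]$ and rotates its complement. So
$V_+$ is trivial, while $V_-$ has non-zero Euler class in $\h^2(X,\Z)=\Z/3$. Hence this
T-fold has no realization. Moreover, $\gamma$ acts on both half-spin representations by a
rotation of order three, so both associated plane bundles have non-zero Euler class. By
Lemma~\ref{lem:finite}, neither of the two local systems is the $K_0$ of a bundle of stably
finite algebras as in that lemma.
\end{example}

\appendix

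\section{Crossed products}

We use the following standard results; see \cite{Williams}, and \cite{EKQR} for naturality
with respect to bimodules. All maps involved are $C_0(X)$-linear and equivariant for
additional commuting actions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:svn} \emph{Stone--von Neumann.} The twisted group C*-algebra of a symplectic
vector space is $\K$, or $\mathbb C$ in dimension zero. By local Darboux frames, that of a
symplectic vector bundle is a locally trivial bundle of such algebras.
\item\label{A:inner} If an action is implemented by a strictly continuous representation in
the unitary multipliers, then it is equivalent to the trivial action on the same algebra
\cite{Combes}.
\item\label{A:takai} \emph{Takai duality.} For an $\fs$-algebra $A$ there are natural
isomorphisms
\[
(A\rtimes\fs)\rtimes\fs^*\cong(C_0(\fs)\otimes A)\rtimes\fs\cong A\otimes\K(L^2(\fs)).
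\]
The double dual action on the first algebra, and the translation action on the second,
correspond to $\alpha$ tensored with conjugation by the regular representation. Both algebras
are thus naturally equivalent to $A$.
\item\label{A:green} \emph{Green's imprimitivity theorem.} For a $\Z^k$-algebra $B$ there is a
Morita equivalence $(\mathrm{Ind}_{\Z^k}^{\R^k}B)\rtimes\R^k\sim B\rtimes\Z^k$. It is
equivariant for the dual actions of $(\R^k)^*$.
\end{enumerate}

\section{Torsors and descent}

We use the theory of principal bundles in $\infty$-topoi \cite{NSS}. A $k$-gerbe over a stack
is a morphism to $B^{k+1}\U$, where $\U$ denotes the sheaf of continuous functions. A 2-gerbe
is the same as a $\Grb$-torsor, and two trivializations of a 3-gerbe differ by a 2-gerbe.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:proper} Let a Lie group $G$ act properly on a manifold $M$. By averaging, the
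sheaf of continuous real functions on $[M/G]$ has no higher cohomology \cite{Tu}. By the
exponential sequence, the $k$-gerbes over $[M/G]$ are therefore classified by
$\h^{k+2}(M\times_GEG,\Z)$, for $k\geq0$.
\item\label{B:descent} Let $\cZ_0\to\cZ$ be a locally surjective morphism of stacks, with
fibre powers $\cZ_p$. A 3-gerbe over $\cZ$ with a trivialization $t_0$ over $\cZ_0$ is the
same as a $\Grb$-torsor $P$ over $\cZ_1$ with a coherently associative product
$P_{01}\otimes P_{12}\to P_{02}$. A trivialization $t$ of this 3-gerbe over $\cZ$ is the same
as a $\Grb$-torsor $R$ over $\cZ_0$ with a coherently associative action
$P_{01}\otimes R_1\to R_0$, and then $R\cong t-t_0$. Both statements spell out the descent
formula $\mathrm{Map}(\cZ,B^4\U)=\lim_p\mathrm{Map}(\cZ_p,B^4\U)$. No units are needed,
because the limit can be computed using only the face maps \cite[Lemma 6.5.3.7]{Lurie}.
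\item\label{B:shape} The homotopy type of a stack $\cZ$ is
$|\cZ|:=\mathrm{hocolim}_p\,\cZ(\R^p)$, formed with the extended simplices. For a smooth
manifold $X$, the concordance classes in $\cZ(X)$ are the homotopy classes of maps
$X\to|\cZ|$ \cite{BBP}. The functor $|-|$ preserves finite products and homotopy colimits. In
particular it sends $[M/G]$ to $M\times_GEG$, and a $\Grb$-torsor to the principal
$K(\Z,3)$-fibration with the same class.
\end{enumerate}

\end{document}
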